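# Exact thresholds for the long-time synchronization of non-identical Chialvo neurons

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine analytically the long-time behavior of two electrically coupled stochastic Chialvo neurons, for every noise intensity and every initial condition. Let $k$ be the coupling strength and $b_-\le b_+$ the two values of the mismatched parameter. We find three regimes, separated by $k_1=b_-/2$ and $k_2=\min(b_+/2,b_-)$. For $0<k<k_1$, the order parameter and the inter-spike intervals converge to smooth functions of the noise, the mismatch and the coupling. For $k_1<k<k_2$, the order parameter tends to $(1-4k^2)/(2-4k^2)$, which is below its value for independent neurons. For $k>k_2$, and for inhibitory coupling, the trajectories diverge with probability one and the upper limit of the order parameter is $1/2$. Lasting synchronization therefore requires a weak excitatory coupling and a mismatch on one side of an explicit critical value. Finally, we obtain a sharp criterion for a stationary state with finite variance in networks of any size and topology.

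## I. Introduction

Since the work of Hodgkin and Huxley [1], the synchronization of neurons has been a central problem in nonlinear dynamics. Maps are convenient for its study because they reproduce spiking and bursting with very few variables [2,3]. One of the best known is the Chialvo map [4]. For a single noiseless neuron, there are rigorous results on its one-dimensional reduction [5], its global dynamics [6] and the existence of an absorbing set [7].

Coupled Chialvo neurons have been studied mainly by numerical methods. Noise-induced synchronization was examined in Ref. [8]. Used, Seoane, Bashkirtseva, Ryashko and Sanjuán [9] computed the order parameter and the inter-spike interval ($ISI$) of two non-identical noisy neurons. They reported critical values of noise and mismatch, and concluded that excitatory coupling leads to complete synchronization while inhibitory coupling destroys it. The same authors later treated small-world networks [10]. Noiseless coupled neurons were explored in Refs. [11,12]. Lamb and Le [12] observed that some initial states produce enormous spikes followed by very long recoveries.

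To our knowledge, it was not known whether the time averages in Refs. [9,10] converge, or whether the reported critical values are true transitions. We answer both questions for the model of Ref. [9], with no assumption that the neurons are periodic, chaotic or nearly identical. We prove the desynchronization by inhibition. We also show that excitation above an explicit threshold destroys synchronization in the long run, and that below this threshold there is no sharp transition in noise or mismatch.

Section II presents the model and three general lemmas. Section III contains the results for two neurons, Section IV extends the first threshold to networks, and Section V gives our conclusions.

## II. The map-based Chialvo model

We consider $N$ neurons governed by

$$
\begin{aligned}
x_i(t+1)&=x_i(t)^2e^{y_i(t)-x_i(t)}+I+\sum_{j\ne i}k_{ij}\,[x_j(t)-x_i(t)]+\varepsilon\xi_i(t),\\
y_i(t+1)&=a\,y_i(t)-b_i\,x_i(t)+c .
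\end{aligned}\tag{1}
$$

Here $x_i$ is the membrane potential, $y_i$ is the recovery variable, and the $\xi_i(t)$ are independent standard Gaussian variables. We take $0<a<1$, $b_i>0$ and $\varepsilon>0$, while $c$ and $I$ are arbitrary. A spike is an upward crossing of a fixed level $\vartheta$ by $x_i$. The mean interval $ISI_i$ is the reciprocal of the long-time firing rate.

We set

$$
y_*=\frac{c}{1-a},\qquad u_i=\frac{y_*-y_i}{b_i},\qquad w_i=x_i+b_iu_i,\qquad g_i=x_i^2e^{y_*-w_i}.
$$

Write the coupling term as $Ax$ and the state as $z=(x,u)$. Let $M(x,u)=(Ax,\,au+x)$, and let $e_j$ be the unit vector along $x_j$. Then Eq. (1) becomes the Markov chain

$$
Z_{t+1}=MZ_t+\sum_j\big[g_j(Z_t)+I+\varepsilon\xi_j(t)\big]e_j .\tag{2}
$$

This is a linear system driven by nonnegative *kicks* $g_j(t)=g_j(Z_t)$. A kick is negligible when $w_j$ is large and positive, and exponentially large when $w_j$ is large and negative. The question is therefore whether the linear response $M^te_j$ to one kick makes some $w_i$ negative.

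We assume that $A$ has spectral radius below one. We fix $\lambda\in(a,1)$ and a norm such that $\|Mz\|\le\lambda\|z\|$. The letters $C$ and $\kappa$ denote large and small positive constants that may change from line to line. We write $r^-=\max(-r,0)$ and $\pi(f)=\int f\,d\pi$.

**Lemma 1.** *The two-step transition density is positive, and continuous in the states and the parameters. Suppose that the laws of $Z_t$ are tight for every initial state. Then there is a unique stationary distribution $\pi$. From every initial state, time averages of integrable or nonnegative functions of $(Z_t,Z_{t+1})$ converge almost surely to their stationary means.*

*Proof.* Given $Z_0$, the vector $u(2)=au(1)+x(1)$ is a nondegenerate Gaussian. So is $x(2)$, given $Z_0$ and $u(2)$. This proves the first claim.

The chain is Feller, so tightness gives a stationary distribution by the Krylov–Bogolyubov argument. Tightness also implies that, almost surely, some compact set is visited infinitely often. By the first claim, every set of positive volume is then visited infinitely often. The chain is thus positive Harris recurrent. Such a chain has a unique stationary distribution and obeys the law of large numbers from every initial state [13, Chaps. 10 and 17]. ∎

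**Lemma 2.** *Suppose that a subadditive, positively homogeneous function $\Phi:\mathbb R^{2N}\to[0,\infty)$ satisfies, for all $i$ and $j$,*

$$
\Phi(Mz)\le\lambda\Phi(z),\qquad \Phi(e_j)=0,\qquad w_i(z)\ge\kappa|x_i|-\Phi(z).\tag{3}
$$

*Then Lemma 1 applies, and the law of $Z_t$ converges to $\pi$ exponentially fast. All moments of $\pi$ are finite, and they are bounded uniformly for $\varepsilon\le1$ and the other parameters in any small set where (3) holds. The moments of $x$ and the firing rates are $C^\infty$ in any parameters, among $\varepsilon,b_i,k_{ij}$, that can be varied locally while keeping (3).*

*Proof.* The last condition in (3) gives $g_i\le Ce^{\Phi}$. Since $g_j\ge0$ and $\Phi(e_j)=0$, the kicks cannot increase $\Phi$. Hence

$$
\Phi(Z_1)\le\lambda\Phi(Z_0)+C(1+|\xi|),\qquad 
\|Z_1\|\le\lambda\|Z_0\|+Ce^{\Phi(Z_0)}+C|\xi|.\tag{4}
$$

For $p\ge1$, the transition operator $P$ therefore satisfies

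$$
P\|z\|^p\le\lambda\|z\|^p+C_pe^{p\Phi},\qquad 
Pe^{p\Phi}\le C_pe^{\lambda p\Phi}\le\tfrac{\lambda}{2}e^{p\Phi}+C_p'.
$$

Thus $V=\|z\|^p+(2C_p/\lambda)e^{p\Phi}$ obeys $PV\le\lambda V+C$, uniformly for bounded $\varepsilon$. This gives tightness and the moment bounds.

Harris' theorem [14] states that this drift inequality, together with a common lower bound for the transition probabilities from a sufficiently large sublevel set of $V$, implies exponential convergence in the norm $\sup|f|/(1+V)$. The constants depend only on these data. By Lemma 1, the theorem applies to $P^2$.

For smoothness we iterate a standard linear-response identity (compare Ref. [15]). Let $\theta$ denote the parameters, let $W=\|z\|+e^\Phi$, and let $B_p$ be the space of functions with norm $\sup|f|/W^p$. By Harris' theorem,

$$Q_\theta f=\sum_{n\ge0}\big(P_\theta^nf-\pi_\theta(f)\big)$$

defines a bounded operator on every $B_p$, locally uniformly in $\theta$.

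The parameters enter $P_\theta$ only through the variance and the mean of a Gaussian density. The $n$-th derivatives of that mean are $O(W^{n+1})$, because $\partial_{b_i}^ng_i=(-u_i)^ng_i$. Moreover, $W(Z_1)\le CW(Z_0)e^{C|\xi|}$ by (4). Differentiating the density shows that the $n$-th derivatives of $P_\theta$ map $B_p$ boundedly into $B_{p+2n}$.

Put $D=(P_{\theta+h}-P_\theta)Q_\theta$. Stationarity gives $\pi_{\theta+h}(f)=\pi_\theta(f)+\pi_{\theta+h}(Df)$, and therefore

$$
\pi_{\theta+h}(f)=\sum_{m<n}\pi_\theta(D^mf)+\pi_{\theta+h}(D^nf).
$$

The last term is $O(|h|^n)$. Expanding $P_{\theta+h}$ by Taylor's formula, we find that $\pi_{\theta+h}(f)$ is a polynomial in $h$ of degree less than $n$, up to a locally uniform error $O(|h|^n)$. Its $n$-th differences are then $O(|h|^n)$, so its distributional derivatives of order $n$ are locally bounded. Since $n$ is arbitrary, it is smooth.

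For the firing rate we take $f=\mathbf 1_{\{x_i\le\vartheta\}}P_{\theta+h}\mathbf 1_{\{x_i>\vartheta\}}$ and expand this factor as well. ∎

**Lemma 3.** *If $w_i(M^ne_j)<0$ for some $i,j,n$, then every stationary distribution satisfies $\pi(|g|^p)=\pi(|x|^p)=\infty$ for all $p>0$.*

*Proof.* For this $j$, choose $i$ and $n$ with $n$ minimal. Start in a compact set of positive stationary probability, and let $H$ be large.

We restrict the first noise vector so that $x_j(1)\in[-H-1,-H]$ and $x_l(1)\in[0,1]$ for $l\ne j$. Then $G=g_j(1)$ lies in $[e^H,e^{2H}]$, and the other kicks are bounded.

Write $Z_{2+m}=GM^me_j+r_m$. For $m=0,\dots,n-1$, we restrict the noise so that $w_l(r_m)\in[5H,5H+1]$ for every $l$. By induction, $\|r_m\|\le CH$ and $g_l(2+m)\le1$. Indeed, the minimality of $n$ gives $w_l(Z_{2+m})\ge5H$, while $x_l^2\le Ce^{4H}$. At the last step we choose a bounded noise for which $|x_i(2+n)|\ge1$. Since $w_i(Z_{2+n})\le-\kappa G$, we obtain $g_i(2+n)\ge e^{\kappa G}$.

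Each of these finitely many restrictions places $\varepsilon\xi_l$ in a unit interval within $CH$ of the origin. Stationarity then gives

$$
\pi\{g_i\ge\exp(\kappa e^H)\}\ge e^{-CH^2},
$$

so $\pi(|g|^p)=\infty$. The claim for $x$ follows by solving Eq. (1) for $g$. ∎

## III. The two-neuron network

We now take $N=2$, $k_{12}=k_{21}=k$ and $b_2=b_1+\Delta b$. The coupling is excitatory for $k>0$ and inhibitory for $k<0$. Throughout this section we assume $2|k|<a$. For the value $a=0.89$ of Ref. [9], this allows $|k|<0.445$.

Let $q=2k$, $s=x_1+x_2$ and $d=x_1-x_2$. The order parameter of Refs. [9,16], computed over $1\le t\le T$, is

$$
R_T=\frac{\operatorname{Var}_T s}{\operatorname{Var}_T s+\operatorname{Var}_T d}
=\frac12+\frac{\operatorname{Cov}_T(x_1,x_2)}{\operatorname{Var}_Tx_1+\operatorname{Var}_Tx_2}.\tag{5}
$$

Complete synchronization corresponds to the value $1$, and uncorrelated neurons give $1/2$.

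With $i$ denoting the neuron other than $j$, the response $M^te_j$ begins as follows.

| $t$ | $x_j$ | $u_j$ | $x_i$ | $u_i$ |
|---|---|---|---|---|
| 0 | $1$ | $0$ | $0$ | $0$ |
| 1 | $-k$ | $1$ | $k$ | $0$ |
| 2 | $2k^2$ | $a-k$ | $-2k^2$ | $k$ |
| 3 | $-4k^3$ | $a^2-ak+2k^2$ | $4k^3$ | $ak-2k^2$ |

In particular,

$$
w_i(Me_j)=k,\qquad w_j(Me_j)=b_j-k,\qquad w_i(M^2e_j)=k(b_i-2k).\tag{6}
$$

These three signs determine the long-time behavior. With $b_-=\min(b_1,b_2)$ and $b_+=\max(b_1,b_2)$, define

$$
k_1=\frac{b_-}{2},\qquad k_2=\min\Big(\frac{b_+}{2},\,b_-\Big).
$$

**Theorem 1.** *The following statements hold for every $\varepsilon>0$ and every initial condition.*

**(I)** *Let $0\le k<k_1$. There is a unique stationary distribution. It is approached exponentially fast and has finite moments of all orders. Almost surely, $R_T$ converges to a constant $R\in(0,1)$. For $k>0$, the quantities $R$, $ISI_1$ and $ISI_2$ are $C^\infty$ functions of $(\varepsilon,k,b_1,b_2)$.*

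**(II)** *Let $k_1<k<k_2$. There is a unique stationary distribution, but $|x|$ has no finite moment of positive order. Almost surely $\limsup R_T\le1/2$, and in probability*

$$
R_T\longrightarrow\frac{1-4k^2}{2-4k^2}.\tag{7}
$$

**(III)** *Let $k<0$, or let $k>k_2$ with $k\ne b_1,b_2$. There is no stationary distribution. Almost surely $\|Z_t\|\to\infty$, there are successive peaks two or three steps apart whose heights satisfy $G_{n+1}\ge e^{\kappa G_n}$, and $\limsup R_T=1/2$. If $k<0$, then also $\liminf R_T=1/(2+4k^2)$ and $ISI_1=ISI_2=4$ almost surely.*

For a given coupling $0<k<b_1/2$, the theorem yields two exact critical values of the mismatch,

$$
\Delta b_c=2k-b_1,\qquad \Delta b_c'=k-b_1 .
$$

The system is in regime I above $\Delta b_c$, in regime II between the two values, and in regime III below $\Delta b_c'$.

For identical neurons, regime II is absent. The values $b=0.19$, $0.22$ and $0.35$ of Ref. [9] then give the thresholds $k=0.095$, $0.11$ and $0.175$. The value $\Delta b=-0.012$, reported there as critical for $b_1=0.22$, lies inside regime I whenever $0<k<0.104$. In the stationary state it can therefore only be a smooth crossover, although possibly a steep one.

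### A. Excitatory coupling below the divergence threshold

We begin with regime I. For any $\beta$, put $v_i=x_i+\beta u_i$. The map $M$ sends $x_i$ to $-qx_i+ks$, so it acts as

$$
u_i\mapsto(a-\beta)u_i+v_i,\qquad 
v_i\mapsto\beta(a-\beta+q)u_i+(\beta-q)v_i+ks,\qquad s\mapsto0 .\tag{8}
$$

Suppose that $0\le q<b_i$, and choose $q<\beta<\min(a,b_i)$. All coefficients in (8) are then nonnegative. It follows that

$$
\Phi_i=(a-\beta+q)\,u_i^-+v_i^-+s^-
$$

satisfies $\Phi_i(Mz)\le a\Phi_i(z)$. Clearly $\Phi_i(e_1)=\Phi_i(e_2)=0$. Also,

$$
w_i=v_i+(b_i-\beta)u_i\ \ge\ |v_i|+(b_i-\beta)|u_i|-C\Phi_i\ \ge\ \kappa|x_i|-C\Phi_i .\tag{9}
$$

In regime I this construction works for both neurons, so $\Phi=C(\Phi_1+\Phi_2)$ satisfies (3). If $k>0$, the same $\Phi$ works for all nearby parameters, because $a<\lambda$ and the coefficients in (8) remain nonnegative. The stationary variances of $s$ and $d$ are at least $2\varepsilon^2$, and the firing rates are positive. Part (I) now follows from Lemmas 1 and 2.

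We turn to regime II and label the neurons so that $b_1<2k<b_2$ and $k<b_1$. A kick of neuron 2 can trigger a much larger kick of neuron 1, but the process stops there. We show that the kicks of neuron 1 dominate the time averages.

*Step 1: bounds on the kicks.* The function $\Phi_2$ is still available. Extend the noise to negative times. Iterating the first inequality in (4) for $\Phi_2$ and using (9), we find

$$
g_2(t)\le\Gamma_t:=C\exp\Big(C\sum_{h\ge0}a^h|\xi(t-1-h)|\Big),
$$

where $C\geq 1$ may depend on $Z_0$. Equation (2) then gives

$$
Z_t=\sum_{h=0}^{t-1}g_1(t-1-h)\,M^he_1+r_t,\tag{10}
$$

with

$$
1+\|r_t\|\le\Psi_t:=C\sum_{h\ge0}\lambda^h\big(\Gamma_{t-1-h}+|\xi(t-1-h)|\big).
$$

The sequences $\Gamma_t$ and $\Psi_t$ are stationary and ergodic, with finite moments of all orders.

Along the response $M^he_1$ we have $x_1=(-q)^h/2$ for $h\ge1$. We claim that $u_1\ge q^{h-1}$ for odd $h$. This holds for $h=1$. If it holds for an odd $h$, then $a\ge q$ gives $u_1\ge kq^{h-1}$ at time $h+1$ and $u_1\ge q^{h+1}$ at time $h+2$. In particular, $u_1\ge0$ at all times. Since $b_1>k$, it follows that

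$$
\omega_h:=w_1(M^he_1)\ge\kappa\,|x_1(M^he_1)|>0\qquad\text{for all }h\ge0.
$$

Let $Y_t=\sum_{h=0}^{t-1}\omega_hg_1(t-1-h)$. By (10),

$$
w_1(Z_t)\ge Y_t-C\|r_t\|,\qquad |x_1(t)|\le C(Y_t+\|r_t\|).
$$

Therefore

$$
g_1(t)\le\exp\big[C(1+\|r_t\|)-Y_t/2\big]\le\exp\big[C\Psi_t-Y_t/2\big].\tag{11}
$$

*Step 2: the stationary state.* Equations (10) and (11) give

$$
\|Z_t\|\le\Psi_t+C\sum_{h\ge0}\lambda^he^{C\Psi_{t-1-h}}.
$$

The right-hand side is stationary. It is finite because $\Psi_{-h}=o(h)$ almost surely. The laws of $Z_t$ are thus tight, and Lemma 1 applies.

By (6), $w_1(M^2e_2)<0$, so Lemma 3 shows that the moments are infinite. Put $S_T=\sum_{0\le t<T}g_1(t)^2$. The time averages of $|g|^2$ diverge, while those of $g_2^2\le\Gamma_t^2$ stay bounded. Hence $S_T/T\to\infty$ almost surely.

*Step 3: large kicks are isolated.* Fix $h\ge1$. By (11), either $g_1(t-h)\le C_h\Psi_t$ or $g_1(t)\le1$. Consequently,

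$$
g_1(t)\,g_1(t-h)\le C_h\Psi_t\,g_1(t)+g_1(t-h).
$$

The Cauchy–Schwarz inequality and the ergodic theorem give, almost surely,

$$
\sum_{h\le t<T}g_1(t)\,g_1(t-h)=O\big(\sqrt{TS_T}\big)=o(S_T).\tag{12}
$$

If $n_K$ counts the times $t<T$ with $g_1(t)>K$, then $\sum_{t<T}g_1(t)\le KT+\sqrt{n_KS_T}$. Since $n_K/T\to\pi\{g_1>K\}$ and $K$ is arbitrary,

$$
\frac1T\Big(\sum_{t<T}g_1(t)\Big)^2=o(S_T).\tag{13}
$$

*Step 4: the order parameter.* From (10),

$$
s(t)=g_1(t-1)+O(\Psi_t),\qquad d(t)=\sum_{m=0}^{t-1}(-q)^mg_1(t-1-m)+O(\Psi_t).
$$

The error terms have squared sum $O(T)=o(S_T)$, and the sample means are negligible by (13). On expanding $\sum_t d(t)^2$, the term with indices $m,n$ is bounded by $q^{m+n}S_T$. Dominated convergence and (12) therefore remove all terms with $m\ne n$. We obtain, almost surely,

$$
R_T=\Big(1+\sum_{m=0}^{T-1}q^{2m}\frac{S_{T-m}}{S_T}\Big)^{-1}+o(1).
$$

The term $m=0$ gives $\limsup R_T\le1/2$. For fixed $m$, the differences $S_T-S_{T-m}$ are tight while $S_T\to\infty$. Thus $S_{T-m}/S_T\to1$ in probability, and the sum tends to $1/(1-q^2)$. This proves (7) and part (II). ∎

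The limit (7) depends only on the linear response to one kick. The same principle is known for the sample correlations of moving averages of independent variables with infinite variance [17]. Here the kicks are dependent, and Eq. (11) takes the place of independence.

### B. Inhibitory coupling and strong excitatory coupling

In regime III, each neuron $j$ falls into one of three cases, where $i$ is the other neuron:

- **(a)** $k<0$;
- **(b)** $0<k<b_j$ and $2k>b_i$;
- **(c)** $k>b_j$.

In each case, one of the quantities in (6) is negative.

Fix a small $\delta>0$ and then a large $G_*$. We call $z$ a *launch state* for $j$, of height $G$, if $x_j=G\ge G_*$ and all other coordinates are at most $\delta G$ in absolute value. In cases (a) and (b) we also require $g_i(z)\le\delta G$. The constants $C$ and $\kappa$, and those in the $O$-terms, do not depend on $\delta$ or $G_*$.

**Lemma 4.** *Let $Z_0$ be a launch state of height $G$, and suppose that $|\varepsilon\xi_l(t)|\le\delta G$ for all $l$ and $t=0,1,2$. Then the system reaches a launch state of height $G'\ge e^{\kappa G}$, after two steps in cases (a) and (c) and after three steps in case (b). All its other coordinates, and all earlier states, have size at most $\sqrt{G'}$. At the intermediate times, $x_1x_2<0$ and $\|Z_t\|\ge\kappa G$.*

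*Proof.* For $\delta$ small and $G_*$ large, the bounds $w_l\ge\kappa G$ and $|x_l|\le e^{C\delta G}$ imply $g_l\le1$. In particular, $g_j(0)\le1$.

Set $n=1$ in case (a) and $n=2$ in case (b). The table shows that $w_i(M^te_j)$ is positive for $1\le t<n$ and negative for $t=n$. It also shows that $w_j(M^te_j)>0$ for $0\le t\le n+1$. The only inequality that is not immediate arises in case (b), where

$$
w_j(M^3e_j)=b_j(a^2-ak+2k^2)-4k^3>k(a-2k)(a+k)>0 .
$$

By induction, $Z_t=GM^te_j+O(\delta G)$ for $t\le n$. At time $n$ we have $w_i\le-\kappa G$ and $|x_i|\ge1$, so $g_i(n)\ge e^{\kappa G}$. Hence

$$
Z_{n+1}=g_i(n)\,e_i+GM^{n+1}e_j+O(\delta G),\qquad g_j(n+1)\le1 .
$$

This is a launch state for $i$.

In case (c) we know only that $0\le g_i(0)\le e^{C\delta G}$, and

$$
Z_1=GMe_j+g_i(0)\,e_i+O(\delta G).
$$

Then $w_i(Z_1)\ge\kappa G$, so $g_i(1)\le1$. Also $w_j(Z_1)\le-\kappa G$ and $|x_j(1)|\ge1$, so $g_j(1)\ge e^{\kappa G}$. Thus $Z_2=g_j(1)e_j+O(e^{C\delta G})$ is a launch state for $j$.

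The remaining assertions follow from these expressions and the table. ∎

At height $G$, the noise condition fails with probability at most $12\exp(-\delta^2G^2/2\varepsilon^2)$. The heights increase by at least one at each stage. For large $G_*$, Lemma 4 can therefore be repeated forever with probability at least $1/2$. We call such a trajectory a *cascade*.

**Lemma 5.** *From every initial state, a cascade eventually occurs with probability one.*

*Proof.* Let $\hat Z_t$ be the state $Z_t$ before the last noise vector is added. Put

$$
h_l(z)=(1+x_l^2)e^{y_*-w_l},\qquad h=\max(h_1,h_2).
$$

We use the inequality $1+(x+\eta)^2\le2(1+x^2)(1+\eta^2)$. It shows that a displacement $\eta$ of $x_l$ gives

$$
\frac{e^{-\eta}\,h_l(z)}{4(1+\eta^2)}\le g_l(z+\eta e_l)\le2(1+\eta^2)e^{-\eta}\,h_l(z),\tag{14}
$$

where the lower bound requires $|x_l+\eta|\ge1$.

The upper bound implies

$$
\mathbb E\big[\|\hat Z_{t+1}\|\;\big|\;\hat Z_t=z\big]\le\lambda\|z\|+C\,(1+h(z)).
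$$

Consider the set $\mathcal B_\rho=\{h\ge\rho(1+\|z\|)\}$. Since $h$ is positive and continuous, $\mathcal B_\rho$ contains any prescribed ball when $\rho$ is small. We can thus fix $\rho$ so that, outside $\mathcal B_\rho$, the expectation above is at most $\|z\|-1$. By optional stopping, $\hat Z_t$ reaches $\mathcal B_\rho$ almost surely.

Next we amplify a kick. Suppose that $\hat Z_0\in\mathcal B_\rho$ and that the maximum in $h$ is attained by $j$. For any $H>0$, one of the intervals $[-H-1,-H]$ and $[-H-4,-H-3]$ lies at distance at least one from $-x_j$. Restrict the noise of neuron $j$ to that interval, and the noise of neuron $i$ to $[-1,1]$. Given $K$, the bounds (14) show that, for a sufficiently large $H=H(\rho,K)$,

$$
G:=g_j(Z_0)\ge K\,\big(1+\|Z_0\|+g_i(Z_0)\big).
$$

In particular, $G\ge K$ and $\hat Z_1=Ge_j+O(G/K)$. The probability of these restrictions is bounded below uniformly on $\mathcal B_\rho$.

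Take $K$ large. If $k>b_j$, or if $h_i(\hat Z_1)\le\delta G/50$, any noise bounded by one makes $Z_1$ a launch state.

Otherwise $k<b_j$ and $h_i(\hat Z_1)>\delta G/50$, while $h_j(\hat Z_1)\le1$. Then $\hat Z_1\in\mathcal B_{\rho'}$, with $\rho'$ proportional to $\delta$, and we amplify the kick of neuron $i$ with a large constant $K'$. The corresponding $H'$ does not depend on $K$, so we may choose $K$ last and ensure that $H'+4\le\delta G$. If the next noise is bounded by one, then

$$
w_j(Z_2)=(b_j-k)G+O(\delta G),\qquad x_j(2)=O(G).
$$

Hence $g_j(2)\le1$, and $Z_2$ is a launch state for $i$.

The probability of an eventual cascade is therefore at least some $p_0>0$, from every initial state. Its conditional probability given the past is always at least $p_0$. By Lévy's zero–one law, the cascade occurs almost surely. ∎

We can now prove part (III). Along a cascade $\|Z_t\|\to\infty$, so no stationary distribution exists.

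Let $\tau_n$ be the launch times and $G_n$ the heights. Then $\tau_n=O(n)$, while $G_n$ grows faster than any power of $n$. For large $n$, every state before $\tau_n$ has size at most $\sqrt{G_n}$, and so does the other potential at time $\tau_n$.

For $\tau_n\le T<\tau_{n+1}$, these terms are negligible in (5). The sample means are negligible too, since at most three times remain. The remaining products $x_1x_2$ are negative by Lemma 4. Thus $R_T\le1/2+o(1)$, and $R_{\tau_n}\to1/2$.

If $k<0$, then $\tau_{n+1}=\tau_n+2$. The noise is $O(\sqrt{\ln t})$ almost surely, so $Z_{\tau_n+1}=G_nMe_j+o(G_n)$. Hence

$$
R_{\tau_n+1}\longrightarrow\frac12-\frac{k^2}{1+2k^2}=\frac1{2+4k^2}.
$$

The two neurons launch alternately. By the table, each potential is large and positive for three steps, and large and negative for one. Each neuron therefore spikes once every four steps. This completes the proof of Theorem 1. ∎

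The same thresholds govern the noiseless system. For $\varepsilon=0$ in regime I, Eq. (4) bounds $\limsup\|Z_t\|$ independently of $Z_0$. In regime II, the argument of Step 1 bounds in turn the upper limits of $g_2$, $\|r_t\|$, $g_1$ and $\|Z_t\|$. Both regimes thus have a bounded absorbing set, as the single neuron does [7]. In regime III, the launch states contain an open set of divergent initial conditions.

### C. Weak noise and small mismatch

We now relate Theorem 1 to the synchronization seen in simulations. The argument is the classical one for small random perturbations [18]. The additional ingredient is the moment bound of Lemma 2, which is needed to control the variances in $R$.

**Theorem 2.** *Suppose that, for $\varepsilon=0$ and $\Delta b=0$, the map has a compact, asymptotically stable invariant set $\Lambda\subset\{x_1=x_2\}$ that contains no equilibrium.*

**(i)** *For every $\eta>0$ there are a neighborhood $U$ of $\Lambda$, a number $\delta>0$ and an integer $n$ with the following property. If $Z_0\in U$ and $|\Delta b|\le\delta$, then $R_T\ge1-\eta$ for all $n\le T\le T_1$, with probability at least $1-4T_1e^{-\delta^2/2\varepsilon^2}$.*

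**(ii)** *If in addition $0<2k<b_1$ and the basin of $\Lambda$ is dense, then the stationary order parameter satisfies $R\to1$ as $(\varepsilon,\Delta b)\to(0,0)$.*

*Proof.* There are $n$ and $\sigma>0$ such that any $n$ consecutive values of $x_1$ along an orbit in $\Lambda$ have sample variance at least $2\sigma$. Otherwise, compactness would give an orbit in $\Lambda$ with constant potentials, and this orbit would converge to an equilibrium.

By asymptotic stability, $\Lambda$ has arbitrarily small open neighborhoods $U$ whose closure is mapped into $U$. For small $U$ and $\delta$, a mismatch and noise terms bounded by $\delta$ keep the orbit in $U$. They also keep the variance of each block of length $n$ above $\sigma$. Then $\operatorname{Var}_Tx_1\ge\sigma/2$ for $T\ge n$, while $\sup_U|d|$ is as small as we wish. The Gaussian tail bound gives (i).

For (ii), fix such a $U$ and a compact set $\mathcal K$. The map from two consecutive noise vectors to $Z_2$ is a homeomorphism of $\mathbb R^4$. Hence every $z\in\mathcal K$ can be steered into the dense basin, and then into $U$, by a noise sequence of Euclidean norm below $\delta/2$. By compactness, we can use a common number $m$ of steps and a common tolerance around these sequences, for all sufficiently small $|\Delta b|$. Shifting the Gaussian density gives

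$$
P^m(z,U)\ge\kappa\, e^{-\delta^2/8\varepsilon^2}\qquad(z\in\mathcal K,\ \varepsilon\le1).
$$

In the stationary state, the $m$-step flows into and out of $U$ are equal. Therefore

$$
\kappa\,e^{-\delta^2/8\varepsilon^2}\,\pi(\mathcal K\setminus U)\le4m\,e^{-\delta^2/2\varepsilon^2}.
$$

Together with the uniform moment bounds, this shows that $\pi(U)\to1$ for every such $U$, and that $\pi(d^2)\to0$. The stationary variance of $x_1$ is at least the expected sample variance of a block, whose lower limit is at least $\sigma$. Hence $R\to1$. ∎

Thus, under these hypotheses, synchronization survives weak noise permanently when $2k<b_1$. For $2k>b_1$ and small mismatch, a synchronized state can last for a time exponentially large in $1/\varepsilon^2$, but by Theorem 1 it is only a transient.

## IV. Networks of $N$ neurons

We return to Eq. (1) with arbitrary couplings and assume $b_i\le a$. Call $\beta\in[0,a]$ *admissible* for neuron $i$ if

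$$
x_i(M^te_j)+\beta\,u_i(M^te_j)\ge0\qquad\text{for all }j\text{ and all }t\ge0.
$$

Let $\beta_i$ be the infimum of the admissible values, with $\beta_i=\infty$ if there are none. This number depends only on $a$ and the couplings.

**Theorem 3.** *If $b_i>\beta_i$ for every $i$, the network has a unique stationary distribution, with finite moments of all orders. The moments of $x$ and the firing rates are smooth in $\varepsilon$ and the $b_i$. If $b_i<\beta_i$ for some $i$, no stationary distribution gives $|x|$ a finite moment of positive order. Moreover:*

1. *If neuron $i$ receives an inhibitory link, then $\beta_i=\infty$.*
2. *For all-to-all coupling with $0<Nk\le a$, we have $\beta_i=Nk$.*
3. *For symmetric nonnegative couplings with total strength $\Theta=\sum_{i\ne j}k_{ij}\le a$, we have $\beta_i\le\Theta$. Equality holds at the ends of a chain with uniform coupling.*

*Proof.* If $b_i<\beta_i$, then $b_i$ is not admissible, and Lemma 3 applies.

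If $b_i>\beta_i$ for every $i$, choose admissible values $\beta_i'<b_i$ and put $v_i=x_i+\beta_i'u_i$. The map $M$ sends $u_i$ to $(a-\beta_i')u_i+v_i$. Hence both $u_i$ and $v_i$ are nonnegative along every response $M^te_j$. Using (9), we see that

$$
\Phi(z)=C\sup_{t\ge0,\;i}\lambda^{-t}\max\{u_i(M^tz)^-,\,v_i(M^tz)^-\}
$$

satisfies (3), also for nearby values of the $b_i$. Lemma 2 applies.

Statement 1 follows from $x_i(Me_j)=k_{ij}$ and $u_i(Me_j)=0$.

For statement 2, Eq. (8) remains valid with $q=Nk$ and $s=\sum_lx_l$, so $\beta=Nk$ is admissible. No smaller value is admissible, because $(x_i+\beta u_i)(M^2e_j)=k(\beta-Nk)$ for $i\ne j$.

For statement 3, the matrix $L=-A$ is a graph Laplacian, with eigenvalues $\mu_l\ge0$ of sum $\Theta$. The generating function of the response is

$$
\sum_{t\ge0}\zeta^t\,(x_i+\beta u_i)(M^te_j)=\frac{1-(a-\beta)\zeta}{1-a\zeta}\;
\frac{[\operatorname{adj}(1+\zeta L)]_{ij}}{\prod_l(1+\mu_l\zeta)} .\tag{15}
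$$

By the matrix-forest theorem of Chebotarev and Shamis [19], the adjugate entry is the total weight of the spanning rooted forests in which $i$ belongs to the tree rooted at $j$, with edge weights $\zeta k_{lm}$. It is therefore a polynomial in $\zeta$ with nonnegative coefficients.

Take $\beta=\Theta$, and set $a_0=a$ and $a_l=a_{l-1}-\mu_l\ge0$. The rest of (15) is the telescoping product of the factors

$$
\frac{1-a_l\zeta}{(1-a_{l-1}\zeta)(1+\mu_l\zeta)}
=1+\frac{a_{l-1}\mu_l\,\zeta^2}{1-a_l\zeta-a_{l-1}\mu_l\,\zeta^2}.
$$

Each factor has nonnegative Taylor coefficients, so $\Theta$ is admissible.

For the two ends of a chain, the adjugate entry is $(k\zeta)^{N-1}$. The coefficient of $\zeta^N$ in (15) is then $k^{N-1}(\beta-\Theta)$, which is negative for $\beta<\Theta$. ∎

For identical neurons, the critical coupling is thus $b/N$ in the all-to-all network and $b/[2(N-1)]$ in the chain. For a chain of 50 neurons with $b=0.35$, it is about $0.0036$. The theorem also applies to small-world graphs such as those of Ref. [10], provided that the coupling is instantaneous. The equations in that work are written with a one-step delay, which we do not treat.

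## V. Conclusions

We have obtained the long-time phase diagram of two non-identical stochastic Chialvo neurons. Its boundaries are $k=0$, $k_1$ and $k_2$, and they do not depend on the noise intensity, the injected current or the offset $c$.

Weak excitatory coupling gives a regular stationary state, in which the order parameter and the inter-spike intervals vary smoothly. Once $2k$ exceeds the smaller of the two parameters $b_i$, the neurons lose synchronization in the long run. In the intermediate regime, which exists only for non-identical neurons, the order parameter has the exact limit $(1-4k^2)/(2-4k^2)$. With stronger or inhibitory coupling, the trajectories diverge. In larger networks, a single inhibitory link rules out any stationary state with finite variance.

These conclusions concern the limit $T\to\infty$ at fixed noise. They are compatible with the simulations of Ref. [9], because at weak noise the transient can be extremely long. We have not treated the exceptional values $k=k_1,k_2,b_1,b_2$ or couplings with $2|k|\ge a$. Nor have we verified the hypotheses of Theorem 2 for particular parameters. A formula for $R$ inside regime I remains open.
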